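\documentclass[amsmath,amssymb,prl,twocolumn]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{A deterministic photonic interface with optimal loss scaling for hybrid quantum networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nondegenerate, narrow-band, polarization-entangled light from a parametric cavity can link quantum nodes of different kinds. Existing interfaces of this type deliver a Bell pair only occasionally. We show theoretically that, at high gain, every pulse can be converted into $k$ Bell pairs by local operations, with no post-selection and no message between the nodes. For a loss $\delta$ per arm the infidelity is of order $2^{k/2}\delta$, and we prove that this order is optimal for every $k$. For one pair the infidelity is below $5.7\,\delta$, whereas the squeezed-reservoir interface has an infidelity of order $\delta^{2/3}$. At fixed fidelity and small loss, we determine the number of ebits per pulse to within about three. Both polarizations are needed: with only one, the optimal infidelity is of order $[2^k+\ln(1/\delta)]\,\delta$.
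\end{abstract}
\maketitle

A quantum network is useful to the extent that its nodes share entanglement, which is usually carried to them by light \cite{kimble}. In a hybrid network the nodes are different physical systems and work at different wavelengths. They can be joined by frequency conversion, by tuning one node to the other, or by a source that emits entangled light at both wavelengths.

Cavity-enhanced spontaneous parametric down-conversion supplies such light with atomic linewidths. It was introduced by Ou and Lu \cite{ou}, and Bao \emph{et al.} obtained single-mode polarization entanglement with it \cite{bao}. Wang \emph{et al.} built a nondegenerate interface at 935 nm and 880 nm, with bandwidths near 9 MHz \cite{wang}. In coincidence detection they measured a fidelity of 89.6\% and a Clauser-Horne-Shimony-Holt (CHSH) value of 2.36, at about five pairs per second. Other resonators have since been developed \cite{later}, and heralded sources have been analyzed in detail \cite{herald}.

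The remaining obstacle is that these interfaces are probabilistic. Even without loss, a balanced source puts exactly one pair into a temporal mode with probability at most $8/27$, and narrow-band light has few temporal modes per second. One can instead pump strongly and transfer the entanglement of the squeezed light to qubits. This can be done with resonant coupling \cite{son}, photon-number parity \cite{parity}, conditional displacements \cite{hastrup} or modular variables \cite{modular}. The optimal conversion of lossless light, with communication, was found recently \cite{fong}. Loss has been studied most closely for the squeezed reservoir of Kraus and Cirac \cite{kraus}, which has now been realized \cite{andres}. For a broadband source at its best gain, Agust\'i \emph{et al.} estimate an infidelity $1.56\,\delta^{2/3}$ at small loss $\delta$ \cite{agusti}. To our knowledge, the best fidelity obtainable from one lossy pulse has not been determined.

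In this work we determine it up to a constant factor, for any number of Bell pairs and for nodes that do not communicate. The work is theoretical, and all proofs are in the Supplemental Material.

The scheme has two parts, a source and two decoders. A nondegenerate parametric cavity with an undepleted pump emits independent two-mode squeezed states in its Schmidt modes \cite{braunstein}. We keep one pair of modes for each polarization and call this a pulse:
\begin{equation}
|\psi\rangle=\bigotimes_{\mu=H,V}\frac{1}{\cosh r_\mu}\sum_{n}\tanh^n\! r_\mu\,|n\rangle_{A\mu}|n\rangle_{B\mu}.
\label{source}
\end{equation}
The signal goes to node $A$ and the idler to node $B$. The one-pair term is the state of Ref.~\cite{wang}, up to a rotation of the idler polarization. Each arm has transmission $\eta=1-\delta$, including escape from the cavity and capture by the node. Wavelengths and bandwidths are arbitrary. We write $m=2$ for this source and $m=1$ when only one polarization is used.

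Each node applies a quantum channel, its decoder, with a $d$-dimensional output. The nodes may share random numbers in advance. The fidelity $F$ is the overlap of the output with $d^{-1/2}\sum_j|jj\rangle$, and no event is discarded. For $k$ Bell pairs, $d=2^k$. Let $\varepsilon_m(d,\delta)$ be the infimum of $1-F$ over all gains and all decoders. We write $\asymp$ for equality up to absolute constant factors.

Our decoders need only one property of the light. With $[q,p]=i$, collect the four commuting observables $q_{A\mu}-q_{B\mu}$ and $p_{A\mu}+p_{B\mu}$ into a vector $E$. A state has \emph{noise at most} $N$ if $\langle(\zeta\cdot E)^2\rangle\le N|\zeta|^2$ for all real $\zeta$. The vacuum has $N=1$. The state (\ref{source}) after loss has
\begin{equation}
N=\delta+\eta e^{-2r},\qquad r=\min(r_H,r_V).
\label{noise}
\end{equation}

\emph{Theorem 1.} There are explicit decoders which, for every state with noise at most $N$, give
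\begin{align}
1-F&\le\Big(2\pi+\frac6\pi\Big)(\ln2)\,N<5.7N &&(d=2),\label{one}\\
1-F&\le 2300\,N\sqrt d &&(d=2^k).\label{many}
\end{align}

The state need not be Gaussian. Phase jitter, polarization mixing and crystal noise, which limited the experiment of Ref.~\cite{wang}, therefore matter only through $N$. The constant in Eq.~(\ref{many}) has not been optimized.

The idea is as follows. Noise displaces the phase space of one node slightly relative to that of the other. Each node should therefore extract a qubit whose Pauli operators vary smoothly over phase space. In one mode this is impossible, because the Pauli frame has vortices. With two polarizations, the node moves the qubit coherently to one mode whenever the other approaches a vortex. Only coinciding vortices remain, and their contribution to $(1-F)/N$ is finite.

No decoder has a better scaling.

\emph{Theorem 2.} For $m=1,2$, every $d\ge2$, all gains and all decoders,
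\begin{equation}
F\le\max\Big\{\frac58,\;\exp\Big(-\frac{\delta\,d^{1/m}}{7}\Big)\Big\}.
\label{limit}
\end{equation}
Together with Theorem 1, this gives
\begin{equation}
\varepsilon_2(2^k,\delta)\asymp\min\{1,\,2^{k/2}\delta\}.
\label{law2}
\end{equation}

The brightness of a deterministic interface is the number of ebits, $\log_2d$, that it delivers per pulse. For this quantity the bounds are much closer.

\emph{Theorem 3.} Fix a target fidelity $F\in[1/2,1)$. For $m=2$ and all sufficiently small $\delta$, the largest attainable $d$ satisfies
\begin{equation}
-2.14\le\log_2d-2\log_2\frac{\ln(1/F)}{\delta}\le0.89 .
\label{ebits}
\end{equation}
Even with unlimited classical communication, a deterministic protocol has $d\le1/(F\delta^2)$.

At fixed fidelity, communication can thus add only a bounded number of ebits as $\delta\to0$. The yield itself grows without bound, while an ideal single-pair source gives one polarization ebit per pulse.

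Finally, the second polarization cannot be dispensed with, even for one Bell pair.

\emph{Theorem 4.} For $0<\delta\le1/2$ and $k\ge1$,
\begin{equation}
\varepsilon_1(2^k,\delta)\asymp\min\big\{1,\,[2^k+\ln(1/\delta)]\,\delta\big\}.
\label{law1}
\end{equation}

At sufficiently small loss, Eq.~(\ref{one}) therefore beats every deterministic conversion of one two-mode squeezed state that uses no communication. This includes all those built on Refs.~\cite{son,parity,hastrup,modular}. The logarithm is a relative of the Balian-Low theorem and of the delocalization of Wannier functions in a Chern band \cite{balian}. Here it is proved for arbitrary channels, with no periodicity assumed.

At $\delta=10^{-3}$ and high gain, Eq.~(\ref{one}) gives an infidelity below 0.57\%, against the estimate of 1.6\% in Ref.~\cite{agusti}. The ratio grows as $\delta^{-1/3}$. The three Pauli correlations sum to $4F-1$, so the two largest give a CHSH value $S\ge2\sqrt2\,(1-7.6N)$. The value $N=0.032$ corresponds to the 15 dB observed in degenerate squeezing \cite{vahlbruch}, and it guarantees $F>0.81$ and $S>2.14$. The value $N=0.018$ guarantees $F>0.897$ and $S>2.44$. These exceed the post-selected figures of Ref.~\cite{wang} and count every pulse.

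The requirements are severe. The nodes need non-Gaussian control of two oscillators, of the kind developed for grid codes \cite{gkp,fluhmann}, whereas the reservoir scheme uses bare qubits and less squeezing. They also need phase references, which the two lasers that generate the pump in Ref.~\cite{wang} could supply. At high loss, heralding remains the better method. If messages are allowed, grid-code correction \cite{gkp} gives a smaller error for a fixed number of pairs. Our limits also do not cover protocols that consume many pulses per pair.

In conclusion, a nondegenerate polarization-entangled parametric source can entangle two nodes on every pulse without communication. We have found the optimal dependence of the infidelity on the loss and on the number of Bell pairs, and shown that one polarization cannot attain it.

\section*{Supplemental Material}

A bar denotes complex conjugation in the Fock basis. Let $P$ run over the $d^2$ Weyl (generalized Pauli) operators. The target projector is $d^{-2}\sum_PP\otimes\bar P$. Hence
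\begin{equation}
F=d^{-2}\sum_P\langle X_P\otimes\bar X'_P\rangle,
\label{fid}
\end{equation}
where $X_P$ and $\bar X'_P$ are the Heisenberg images of $P$ and $\bar P$ under the two decoders. We call the strategy \emph{symmetric} if $X'_P=X_P$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection*{A. Fidelity of periodic decoders}

Let $R$ be the vector of quadratures of one node, and let $D(\zeta)=e^{i\zeta\cdot R}$. We use the standard structure of lattice codes \cite{gkp}. An operator that commutes with the stabilizer displacements is a matrix-valued function on the torus of their eigenvalues. Let $\tau$ be the normalized matrix trace averaged over this torus, and put $\|X\|_\tau^2=\tau(X^\dagger X)$. The displacements that commute with the stabilizers are an orthonormal basis, so $X=\sum_\zeta x_\zeta D(\zeta)$. Displacing $X$ by $\xi$ gives $X^\xi=\sum_\zeta x_\zeta e^{i\zeta\cdot\xi}D(\zeta)$.

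Our decoders are symmetric, and each $X_P$ is a unitary of this kind. Both nodes offset their decoders by a shared vector, uniformly distributed over a period of $\xi\mapsto X^\xi$. The average removes the cross terms in $\langle X\otimes\bar X\rangle$ and leaves $\sum_\zeta|x_\zeta|^2\langle e^{i\zeta\cdot E}\rangle$. This is immediate for finite sums. It holds in general because Fej\'er means are bounded and converge strongly.

Let $\xi$ now be distributed as the outcome of a measurement of $E$. Since $\sum|x_\zeta|^2=1$ and $1-\cos y\le y^2/2$,
\begin{align}
1-F&=\frac1{2d^2}\sum_P\mathbb E_\xi\|X_P-X_P^\xi\|_\tau^2\label{exact}\\
&\le\frac N{2d^2}\sum_P\mathcal E(X_P),\label{energy}
\end{align}
where
\begin{equation}
\mathcal E(X)=\sum_\zeta|\zeta|^2|x_\zeta|^2=\sum_j\|[R_j,X]\|_\tau^2 .
\end{equation}
The functions below are bounded, and are locally Lipschitz outside a set of codimension two. They are therefore absolutely continuous on almost every line, and $\mathcal E$ can be computed from pointwise derivatives.

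\subsection*{B. One Bell pair: proof of Eq.~(\ref{one})}

In one mode, $e^{i\sqrt\pi q}$ and $e^{i\sqrt\pi p}$ anticommute. Take their squares as stabilizers, and represent the two operators as $e^{i\pi u_1}\sigma_z$ and $e^{i\pi u_2}\sigma_x$ with $u\in[0,1]^2$. Periodic operators obey
\begin{align*}
X(1,u_2)&=\sigma_xX(0,u_2)\sigma_x,\\
X(u_1,1)&=\sigma_zX(u_1,0)\sigma_z,
\end{align*}
and $\mathcal E(X)=\pi^{-1}\|\nabla_uX\|_\tau^2$.

On the boundary of the square, define
\begin{align*}
W(u_1,0)&=e^{-i\pi u_1\sigma_x/2},&W(u_1,1)&=\sigma_zW(u_1,0),\\
W(0,u_2)&=e^{-i\pi u_2\sigma_z/2},&W(1,u_2)&=\sigma_xW(0,u_2).
\end{align*}
These agree at the corners up to phases. So $K_j=W\sigma_jW^\dagger$ is a continuous Pauli triple with the required boundary conditions. Extend it to be constant along rays from the center.

Let $\rho\le1/2$ be the distance from the center in the maximum norm. Then $w=4\rho^2$ is uniform on $[0,1]$. Put $\mathsf e=\sum_j\frac12\tr|\nabla K_j|^2$. Along each edge the triple rotates with angular speed $\pi$. In centered coordinates $(x,y)$, the triangle $|y|<x$ therefore has $\mathsf e=2\pi^2|\nabla(y/2x)|^2$. Adding the four triangles, the integral of $\mathsf e$ over a shell is
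\begin{equation}
\frac{16\pi^2}{3}\frac{d\rho}\rho=\frac{8\pi^2}3\frac{dw}w .
\label{shell}
\end{equation}

Take one such triple for each polarization, and let $\tan\phi=\rho_V/\rho_H$. Define
\begin{equation}
X_j=\cos^2\!\phi\,K^H_j+\sin^2\!\phi\,K^V_j+\sin\phi\cos\phi\,(K^H\!\times\!K^V)_j .
\end{equation}
This is $K_j^H$ conjugated by a partial swap of the two qubits. It is therefore a Pauli triple, and the decoder outputs the qubit that it defines.

The products of the $K^H_j$ and $K^V_l$ are orthonormal, and $\tr(K_j\partial K_j)=0$. Differentiation thus gives
\begin{align*}
\sum_j\tfrac14\tr|\nabla X_j|^2={}&(1-\sin^4\!\phi)\,\mathsf e_H+(1-\cos^4\!\phi)\,\mathsf e_V\\
&+6|\nabla\phi|^2 .
\end{align*}
Here $\sin^2\phi=w_V/(w_H+w_V)$ and $|\nabla\phi|^2=4/(w_H+w_V)$. The mean of $1/(w_H+w_V)$ is $2\ln2$, so the last term integrates to $48\ln2$. By Eq.~(\ref{shell}), the first term integrates to
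\begin{equation*}
\frac{8\pi^2}3\int_0^1\!\!\int_0^1\frac{w_H+2w_V}{(w_H+w_V)^2}\,dw_H\,dw_V=8\pi^2\ln2,
\end{equation*}
and so does the second. Hence $\sum_j\mathcal E(X_j)=(16\pi+48/\pi)\ln2$. Equation (\ref{energy}) with $d=2$ gives Eq.~(\ref{one}). $\square$

\subsection*{C. Many Bell pairs: proof of Eq.~(\ref{many})}

\emph{Digits of a mode.} Write the wave function in the variable $q/\sqrt{2\pi}$, and take its Zak transform \cite{zak},
\begin{equation*}
Z(\theta)=\sum_{l\in\mathbb Z}(-1)^l\psi(\theta_1+l)e^{-2\pi il\theta_2},\quad\theta\in[-\tfrac12,\tfrac12]^2 .
\end{equation*}
It is periodic in $\theta_2$ and gains a factor $-e^{2\pi i\theta_2}$ when $\theta_1$ increases by one. Let $g=e^{i\pi\theta_2/\theta_1}$ in the wedge $|\theta_2|<\theta_1$, and $g=-1$ elsewhere. This function obeys the same boundary conditions and is continuous except at the origin. Unimodular Zak transforms with one singular point are known from the theory of Gabor bases \cite{balian}.

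The map $\psi\mapsto Z/g$ is unitary onto functions on the torus. With the integer-valued operators $n_j=-(i/2\pi)\partial_j$, it gives
\begin{equation}
p=\sqrt{2\pi}\,(n_1+\mathcal A_1),\qquad-q=\sqrt{2\pi}\,(n_2+\mathcal A_2).
\label{quad}
\end{equation}
In the wedge $\mathcal A=(-\theta_2/2\theta_1^2,\;1/2\theta_1-\theta_1)$, and elsewhere $\mathcal A=(0,-\theta_1)$. Thus $|\mathcal A_j|\le1/(2|\theta|)$, where $|\theta|$ is the maximum-norm distance from the origin on the torus.

For an integer $L\ge2$, write $n_j=n_j^{(0)}+Ln_j^{(1)}+L^2n_j^{(2)}$ with $0\le n_j^{(0)},n_j^{(1)}<L$. The two lowest digits form a register $Q$, and the two middle digits form a spare register $Q'$. Each has dimension $L^2$. The remaining $n^{(2)}$ is conjugate to $\vartheta=L^2\theta$ mod 1. The operators $e^{2\pi i\vartheta_j}$ are displacements up to sign, and we take them as stabilizers. A function of $\theta$ is then a $\vartheta$-dependent matrix on $QQ'$, and $\tau$ gives its integral over $\theta$.

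\emph{The decoder.} For $\mu=H,V$, let
\begin{equation*}
h_\mu=\max\Big\{0,\,\ln\frac1{2L|\vartheta_\mu|}\Big\}.
\end{equation*}
The set $h_\mu>0$ has measure $L^{-2}$, and $h_\mu$ has mean $1/(2L^2)$. Let $t_\pm$ be $\pm(h_H-h_V)/L^2$, clipped to $[0,1]$.

The partial swap $\exp[i\pi t(1-\mathrm{SWAP})/2]$ is the identity at $t=0$ and the swap at $t=1$. Apply it to $Q_HQ'_V$ with $t=t_+$, and to $Q_VQ'_H$ with $t=t_-$. At most one of these is nontrivial. Then output $Q_HQ_V$, which has dimension $L^4$.

\emph{The estimate.} Let $X=X_P$. By Eq.~(\ref{quad}), a quadrature of mode $H$ has four parts, which we treat in turn.

(i) $\|[n_j^{(0)},X]\|_\tau\le L$.

(ii) $X$ acts on $Q'_H$ only where $t_->0$, which requires $h_V>0$. Hence $\|[Ln_j^{(1)},X]\|_\tau\le L^2\cdot L^{-1}=L$.

(iii) In operator norm $\|\partial X/\partial t_\pm\|\le\pi$. So $[L^2n_j^{(2)},X]$ has norm at most $\frac12|\partial_jh_H|$, and it vanishes unless $|h_H-h_V|\le L^2$. The integral of $|\partial_jh_H|^2$ over a shell is $4\,dh_H$, and $h_H$ ranges over an interval of length at most $2L^2$. The $\tau$-norm is therefore at most $\sqrt2L$.

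(iv) Where $t_+=1$, the matrix $X$ acts only on $Q_VQ'_V$ and commutes with $\mathcal A_j(\theta_H)$. Elsewhere $h_H<h_V+L^2$. Since $|\vartheta_H|\le L^2|\theta_H|$, this implies $|\theta_H|>e^{-h_V-L^2}/(2L^3)$. The area element is $8|\theta|\,d|\theta|$, so
\begin{equation*}
\|[\mathcal A_j,X]\|_\tau^2\le8\Big(L^2+3\ln L+\frac1{2L^2}\Big)\le16L^2 .
\end{equation*}

The four norms sum to less than $8L$, and mode $V$ is treated identically. Thus $\mathcal E(X)\le512\pi L^2$, and Eq.~(\ref{energy}) gives $1-F\le256\pi NL^2$. For $d=2^k$, take $L=2^{\lceil k/4\rceil}$ and discard the surplus qubits, which cannot lower $F$. Then $L^2\le2^{3/2}\sqrt d$, and Eq.~(\ref{many}) follows. $\square$

\subsection*{D. Achievability in Theorems 3 and 4}

Omit the swaps and output the register $Q$ of each of the $m$ modes, so that $d=L^{2m}$. Use equal gains. The $2m$ components of $\xi$ are then independent centered Gaussians of variance $N$.

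By Eq.~(\ref{quad}), a displacement by $\xi$ equals $\omega_\xi T_\xi$. Here $T_\xi=\exp(i\sqrt{2\pi}\,\xi'\!\cdot n)$ translates $\theta$, and $\xi'$ equals $\xi$ up to order and signs. The factor $\omega_\xi(\theta)$ is a phase, given by $2\pi$ times the line integral of $\mathcal A$ along the translation. In each mode $|\omega_\xi-1|\le C\min\{1,|\xi|/|\theta|\}$. Therefore
\begin{equation*}
\mathbb E_\xi\|\omega_\xi-1\|_\tau^2\le CN\ln(2+1/N).
\end{equation*}

The operator $T_\xi$ is a tensor product of a unitary $T_Q$ on the output and a unitary on the rest. If it acted alone, Eq.~(\ref{exact}) would give the fidelity $\mathbb E_\xi|\tr T_Q/d|^2$. Let $l$ and $l'$ be independent and uniform on $\{0,\dots,L-1\}^{2m}$. By Jensen's inequality, this fidelity is
\begin{equation*}
\mathbb E_{l,l'}\,e^{-\pi N|l-l'|^2}\ge e^{-\pi mNL^2/3}.
\end{equation*}
The triangle inequality in Eq.~(\ref{exact}) now yields
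\begin{equation}
\sqrt{1-F}\le\sqrt{1-e^{-\pi mNL^2/3}}+C\sqrt{N\ln(2+1/N)}.
\end{equation}
At high gain $N\to\delta$. For $m=1$, the choice $L=2^{\lceil k/2\rceil}$ gives the upper bound in Eq.~(\ref{law1}). For $m=2$ and $\delta\to0$, a fixed target $F$ is met with $\sqrt d=L^2=[3/(2\pi)-o(1)]\ln(1/F)/\delta$. Since $2\log_2[3/(2\pi)]>-2.14$, this is the left inequality in Eq.~(\ref{ebits}). $\square$

\subsection*{E. Limits in Theorems 2 and 3}

We interpolate a power series with nonnegative coefficients between a pure state and a noisier one. Such log-convexity is standard in the theory of noise stability, and a related interpolation appears in Ref.~\cite{barber}. Limits on distillation without communication were studied for qubits in Ref.~\cite{ambainis}.

After loss, a pair of modes has mean photon number $\bar n=\eta\sinh^2r$ on each side and correlation $M=\langle ab\rangle=\sqrt{\bar n(\bar n+\eta)}$. At fixed $\bar n$, write $M=z\sqrt{\bar n(\bar n+1)}$ with $0\le z\le1$. The actual state has
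\begin{equation}
z(\eta)^2=\frac{\bar n+\eta}{\bar n+1},
\end{equation}
and $z=1$ is a pure state. For $\mathcal D(\alpha)=e^{\alpha a^\dagger-\alpha^*a}$,
\begin{equation*}
\langle\mathcal D(\alpha)\otimes\bar{\mathcal D}(\beta)\rangle
=e^{-(\bar n+\frac12)(|\alpha|^2+|\beta|^2)}\,e^{2M\operatorname{Re}\alpha\beta^*}.
\end{equation*}
Every power of $\operatorname{Re}\alpha\beta^*$ is a positive semidefinite kernel. Hence $\langle X\otimes\bar X'\rangle$ is a positive semidefinite sesquilinear form, and for $\|X\|\le1$,
\begin{equation}
\langle X\otimes\bar X\rangle_z=\sum_l\gamma_lz^l,\quad\gamma_l\ge0,\quad\sum_l\gamma_l\le1 .
\label{series}
\end{equation}
For $m=2$, $l$ is a multi-index. The expansion proves these statements for finite combinations of displacements. Kaplansky's density theorem extends them to bounded operators, because such series are closed under pointwise limits for $z<1$ and the state is continuous at $z=1$.

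By the Cauchy-Schwarz inequality, Eq.~(\ref{fid}) is at most the geometric mean of two symmetric fidelities. Shared randomness only averages strategies. It is therefore enough to bound a fixed symmetric strategy, whose fidelity $F(\eta)$ has the form (\ref{series}).

The state with the same $\bar n$ and with $z=z(\eta')$ is a squeezed state with some gain $r'$, seen after transmission $\eta'$. Its partial transpose has trace norm $(1-\eta'+\eta'e^{-2r'})^{-1}$. After local operations and classical communication, the fidelity is at most the trace norm of the partial transpose divided by $d$ \cite{vidal}. Hence
\begin{equation}
F(\eta')\le\frac1{d(1-\eta')^m}.
\label{neg}
\end{equation}
With $\eta'=\eta$, this proves the last statement of Theorem 3.

Now let $\eta'=1-y$ with $\delta\le y<1$, and put $b=\ln\eta/\ln\eta'\le1$. Concavity of $x^b$ gives $z(\eta)\le z(\eta')^b$ for every $\bar n$. Using concavity again in Eq.~(\ref{series}),
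\begin{equation}
F(\eta)\le F(\eta')^b\le(dy^m)^{-b},\qquad b\ge\frac{\delta}{-\ln(1-y)} .
\label{interp}
\end{equation}

For $m=1$, take $y=1.6/d$. Convexity gives $-\ln(1-y)\le(2/d)\ln5$. For $m=2$, take $y=0.9\sqrt{2/d}$, so that $-\ln(1-y)\le\sqrt{2/d}\,\ln10$. Both $\ln1.6/(2\ln5)$ and $\ln1.62/(\sqrt2\ln10)$ exceed $1/7$. This gives the exponential bound in Eq.~(\ref{limit}) when $\delta\le y$. When $\delta>y$, Eq.~(\ref{neg}) gives $F\le5/8$. Theorem 2 follows.

For Theorem 3, $F\ge1/2$ implies $d\delta^2\le2$. For $d>e^2$ we may therefore take $y=e/\sqrt d$ in Eq.~(\ref{interp}). Since $-\ln(1-y)\le y/(1-y)$,
\begin{equation*}
\sqrt d\le\frac e2\,\frac{\ln(1/F)}\delta+e .
\end{equation*}
This also holds for $d\le e^2$. As $2\log_2(e/2)<0.89$, the right inequality in Eq.~(\ref{ebits}) follows. $\square$

\subsection*{F. The logarithm in Theorem 4}

Theorem 2 supplies the term $2^k\delta$. Since surplus qubits can be discarded, it remains to prove $\varepsilon\ge c\,\delta\ln(1/\delta)$ for a symmetric strategy with $m=1$, $d=2$ and $F=1-\varepsilon$. We may assume that $\varepsilon$ is below a small absolute constant. Theorem 2 already gives $\varepsilon\ge c\delta$.

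Let $X_1,X_2,X_3$ be the images of the Pauli operators, and let $f_j(z)$ be their series (\ref{series}). Then
\begin{equation}
\sum_j[1-f_j(1)]\le\sum_j[1-f_j(z(\eta))]=4\varepsilon,
\label{deficit}
\end{equation}
and the same holds for any rotated Pauli triple. Put $X(\phi)=X_1\cos\phi+X_2\sin\phi$. Let $\varrho$ be the thermal marginal, with populations $p_l=(1-\lambda)\lambda^l$ and $\lambda=\bar n/(\bar n+1)$. With $G=\varrho^{1/2}$, we have $f_j(1)=\tr(GX_jGX_j)$. The Hilbert-Schmidt norm is written $\|\cdot\|_2$.

\emph{Step 1: the light is bright.} Choose $\phi$ so that $X=X(\phi)$ has $X_{00}=0$, and let $x=\sum_l|X_{0l}|^2\le1$. Then
\begin{align*}
4\varepsilon&\ge\tr\varrho(1-X^2)+\tfrac12\sum_{l,l'}(\sqrt{p_l}-\sqrt{p_{l'}})^2|X_{ll'}|^2\\
&\ge p_0(1-x)+(\sqrt{p_0}-\sqrt{p_1})^2x\ge\frac1{4(\bar n+1)^3}.
\end{align*}
Hence $\bar n\ge c\,\varepsilon^{-1/3}$.

\emph{Step 2: smoothing.} Let $\mathcal T_t$ be the attenuator with transmission $e^{-2t}$ and a thermal environment of mean photon number $\bar n$. It preserves $\varrho$, and on one arm it multiplies $z$ by $e^{-t}$. Put $Y_j=\mathcal T_t^\dagger X_j$ and $Y(\phi)=\mathcal T_t^\dagger X(\phi)$. These are Hermitian contractions.

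The channel $\mathcal T_t$ is a Gaussian random displacement with $\mathbb E|\alpha|^2=\nu=(e^{2t}-1)\bar n$, followed by pure loss. The commutator with $a$ differentiates the Gaussian weight, so
\begin{equation}
\|[a,Y(\phi)]\|\le\frac{\mathbb E|\alpha|}\nu\le\Gamma,\qquad\Gamma=(2t\bar n)^{-1/2}.
\end{equation}

\emph{Step 3: a defect near every point.} Fix $\alpha$, and put $a_\alpha=a-\alpha$ and $\kappa=1/(4\Gamma)$. For bounded Hermitian $Y$, consider the spectral localizer \cite{loring}
\begin{equation*}
\mathcal L(Y)=\begin{pmatrix}Y&\kappa a_\alpha^\dagger\\ \kappa a_\alpha&-Y\end{pmatrix}.
\end{equation*}
It has compact resolvent. At $Y=0$ its eigenvalues are $0$ and $\pm\kappa\sqrt l$ with $l\ge1$, all simple. Label the eigenvalues $\Lambda_l(Y)$, $l\in\mathbb Z$, in nondecreasing order and continuously in $Y$, starting from $\Lambda_0(0)=0$.

Conjugation by $\mathrm{diag}(1,-1)$ turns $\mathcal L(Y)$ into $-\mathcal L(-Y)$. Hence $\Lambda_0(-Y)=-\Lambda_0(Y)$. Since $Y(\phi+\pi)=-Y(\phi)$, there is an angle at which $\mathcal L(Y(\phi))$ has a unit null vector $(v_1,v_2)$. Expanding $\|\mathcal L(v_1,v_2)\|^2=0$ gives
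\begin{equation*}
\sum_{l=1,2}\big(\|Yv_l\|^2+\kappa^2\|a_\alpha v_l\|^2\big)\le2\kappa\Gamma\|v_1\|\|v_2\|\le\tfrac14 .
\end{equation*}
So one of the two components, normalized, is a vector $v$ with $\|Y(\phi)v\|^2\le1/4$ and $\|a_\alpha v\|^2\le4\Gamma^2$.

Let $\Delta=2-Y_1^2-Y_2^2$. Then $1-Y(\phi)^2\le\Delta\le2$, so $\|\Delta v\|\ge3/4$. Let $\Pi_\alpha$ project onto $a_\alpha^\dagger a_\alpha\le\ell$, where $\ell=64\Gamma^2=32/(t\bar n)$. Markov's inequality gives $\|(1-\Pi_\alpha)v\|\le1/4$. Therefore $\|\Delta\Pi_\alpha v\|\ge1/4$, and $\tr(\Pi_\alpha\Delta^2)\ge1/16$ for every $\alpha$.

The thermal state of mean $\ell$, displaced to $\alpha$, is at least $\Pi_\alpha/[e(\ell+1)]$. If $\ell\le\bar n$, then $\varrho$ is a mixture of such states. Consequently
\begin{equation}
\tr\varrho\Delta^2\ge\frac{t\bar n}{1500}\qquad\text{for}\quad\frac{32}{\bar n}\le t\bar n\le1 .
\label{defect}
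\end{equation}

\emph{Step 4: the defects come from the smoothing.} For $j=1,2$, Eq.~(\ref{deficit}) gives
\begin{equation*}
\|(1-X_j^2)G\|_2^2\le4\varepsilon,\qquad\|[G,X_j]\|_2^2\le8\varepsilon .
\end{equation*}
The second bound also holds for $Y_j$. To see this, let $X^{(l)}$ be the part of $X$ that changes the photon number by $l$. Then
\begin{equation*}
\|[G,X]\|_2^2=\sum_l(1-\lambda^{l/2})^2\|X^{(l)}G\|_2^2 .
\end{equation*}
The map $\mathcal T_t^\dagger$ preserves $l$. It does not increase $\|X^{(l)}G\|_2$, by the Kadison-Schwarz inequality and the invariance of $\varrho$.

Put $Z_j=X_j-Y_j$ and
\begin{align*}
B_j(t)&=\tr(GZ_jGZ_j)\\
&=f_j(1)-2f_j(e^{-t})+f_j(e^{-2t})\\
&=\sum_l\gamma_{jl}(1-e^{-lt})^2,
\end{align*}
where $\gamma_{jl}$ are the coefficients of $f_j$. Then
\begin{equation*}
\|Z_jG\|_2^2=B_j+\tfrac12\|[G,Z_j]\|_2^2\le B_j+16\varepsilon .
\end{equation*}
Now use $1-Y_j^2=(1-X_j^2)+X_jZ_j+Z_jY_j$, and commute $Y_j$ through $G$ in the last term. Since $\|Z_j\|\le2$,
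\begin{align*}
\|(1-Y_j^2)G\|_2&\le2\sqrt\varepsilon+2\|Z_jG\|_2+2\sqrt{8\varepsilon}\\
&\le2\sqrt{B_j}+16\sqrt\varepsilon .
\end{align*}
With $B=B_1+B_2$, it follows that $\tr\varrho\Delta^2\le12B+3072\,\varepsilon$. Combining this with Eq.~(\ref{defect}) and Step 1, we find for small $\varepsilon$
\begin{equation}
B(t)\ge c\,t\bar n\qquad\text{for}\quad\varepsilon^{1/4}\le t\bar n\le1 .
\label{scale}
\end{equation}

\emph{Step 5: sum over scales.} Let $t_0=\delta/[2(\bar n+1)]$. Then $z(\eta)\le e^{-t_0}$ and $t_0\bar n\le\delta\le\varepsilon^{1/4}$. For every $l\ge0$,
\begin{align*}
\int_{t_0}^\infty\frac{(1-e^{-lt})^2}{t^2}\,dt&\le\min\Big\{2l,\frac1{t_0}\Big\}\\
&\le\frac4{t_0}(1-e^{-lt_0}).
\end{align*}
Multiply by $\gamma_{jl}$ and sum over $l$ and $j=1,2$. Equations (\ref{scale}) and (\ref{deficit}) give
\begin{equation*}
\frac c4\,\bar n\ln\frac1\varepsilon\le\int_{t_0}^\infty\frac{B(t)}{t^2}\,dt\le\frac{32(\bar n+1)\,\varepsilon}\delta .
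\end{equation*}
Thus $\varepsilon\ge c\,\delta\ln(1/\varepsilon)$. If $\varepsilon\le\sqrt\delta$, this gives $\varepsilon\ge c\,\delta\ln(1/\delta)$. Otherwise the same bound holds because $\sqrt\delta\ge\delta\ln(1/\delta)$. $\square$

\begin{thebibliography}{99}
\bibitem{kimble} H. J. Kimble, Nature (London) \textbf{453}, 1023 (2008).
\bibitem{ou} Z. Y. Ou and Y. J. Lu, Phys. Rev. Lett. \textbf{83}, 2556 (1999).
\bibitem{bao} X.-H. Bao \emph{et al.}, Phys. Rev. Lett. \textbf{101}, 190501 (2008).
\bibitem{wang} J. Wang, Y.-F. Huang, C. Zhang, J.-M. Cui, Z.-Q. Zhou, Z.-Y. Zhou, J.-S. Tang, B.-H. Liu, C.-F. Li, and G.-C. Guo, arXiv:1707.03178.
\bibitem{later} S. Kucera, Ph.D. thesis, Universit\"at des Saarlandes (2019); S.-H. Huang \emph{et al.}, arXiv:2310.16589; \v{Z}. Pu\v{s}avec, L. Ul\v{c}akar, and R. Kaltenbaek, arXiv:2408.16666.
\bibitem{herald} Y. K. Chahine \emph{et al.}, arXiv:2603.19489; J. H. Shapiro, C. Embleton, and J. G. Richardson, arXiv:2603.06423.
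\bibitem{son} W. Son, M. S. Kim, J. Lee, and D. Ahn, arXiv:quant-ph/0110151; A. Serafini, M. Paternostro, M. S. Kim, and S. Bose, arXiv:quant-ph/0511115.
\bibitem{parity} Z.-B. Chen, J.-W. Pan, G. Hou, and Y.-D. Zhang, Phys. Rev. Lett. \textbf{88}, 040406 (2002); X.-Y. Chen, L.-N. Wu, L.-Z. Jiang, and Y.-Z. Li, arXiv:quant-ph/0610258.
\bibitem{hastrup} J. Hastrup, K. Park, J. B. Brask, R. Filip, and U. L. Andersen, Phys. Rev. Lett. \textbf{128}, 110503 (2022).
\bibitem{modular} A. Ketterer, A. Keller, S. P. Walborn, T. Coudreau, and P. Milman, Phys. Rev. A \textbf{94}, 022325 (2016); G. Pantaleoni, B. Q. Baragiola, and N. C. Menicucci, Phys. Rev. Lett. \textbf{125}, 040501 (2020).
\bibitem{fong} P.-T. Fong, R. Tullu, and H.-K. Lau, arXiv:2603.12682.
\bibitem{kraus} B. Kraus and J. I. Cirac, Phys. Rev. Lett. \textbf{92}, 013602 (2004).
\bibitem{andres} A. Andr\'es-Juanes \emph{et al.}, arXiv:2510.07139.
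\bibitem{agusti} J. Agust\'i, Y. Minoguchi, J. M. Fink, and P. Rabl, Phys. Rev. A \textbf{105}, 062454 (2022).
\bibitem{braunstein} S. L. Braunstein, Phys. Rev. A \textbf{71}, 055801 (2005).
\bibitem{balian} R. Balian, C. R. Acad. Sci. Paris \textbf{292}, 1357 (1981); J. J. Benedetto, W. Czaja, P. Gadzi\'nski, and A. M. Powell, J. Geom. Anal. \textbf{13}, 239 (2003); D. Monaco, G. Panati, A. Pisante, and S. Teufel, Commun. Math. Phys. \textbf{359}, 61 (2018).
\bibitem{vahlbruch} H. Vahlbruch, M. Mehmet, K. Danzmann, and R. Schnabel, Phys. Rev. Lett. \textbf{117}, 110801 (2016).
\bibitem{gkp} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{fluhmann} C. Fl\"uhmann \emph{et al.}, Nature (London) \textbf{566}, 513 (2019).
\bibitem{zak} J. Zak, Phys. Rev. Lett. \textbf{19}, 1385 (1967).
\bibitem{barber} M. Barber and S. Pirandola, arXiv:2611.33317.
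\bibitem{ambainis} A. Ambainis and K. Yang, arXiv:quant-ph/0207090.
\bibitem{vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{loring} T. A. Loring and H. Schulz-Baldes, J. Noncommut. Geom. \textbf{14}, 1 (2020).
\end{thebibliography}
\end{document}
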